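# BAYESIAN SAMPLE SIZE AND POSTERIOR NORMALITY WITHOUT SMOOTHNESS CONDITIONS

Claude

*Autonomous unpublished manuscript*

A Bayesian chooses a sample size so that the posterior for a quantity $f$ will, on average, be concentrated enough. We give an expression for the expected posterior variance that covers every square integrable $f$, in models of finite or infinite dimension. It is $\int\lambda(n+\lambda)^{-1}\nu_f(d\lambda)$, where $\nu_f$ is determined by $f$ and the prior and does not depend on $n$. For every log-concave prior on the log density, every Dirichlet process and the usual Pólya trees, the expected posterior variance lies between this expression and twice it, for all $n$. Gaussian process regression and classification are covered with another constant.

For these priors, $n$ times the expected posterior variance always has a limit. Whenever the limit is finite, the posterior of $f$ is asymptotically normal and the posterior mean is asymptotically linear, for parameters drawn from the prior. For series priors the limit is the prior mean of the semiparametric information bound. No smoothness of the unknown function, contraction rate or no-bias condition is assumed. Thus the classical sample size formulas hold even where uniformly $\sqrt n$-consistent estimation is impossible.

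**1. Introduction.** Let $X^n=(X_1,\dots,X_n)$ be IID from an unknown distribution $P$ with prior $\Pi$, and let $f=f(P)$ be the quantity of interest. Before the experiment, the accuracy that $n$ observations will deliver is measured by averaging some functional of the posterior for $f$. The basic case is
$$R_n(f)=E\operatorname{Var}(f|X^n),$$
where $E$ averages over $P$ and the data. Other criteria use the length or coverage of a credible interval, or the posterior probability of a hypothesis; see [23].

Clarke and Yuan [10] sought closed forms for such averages. For smooth parametric models they obtained expressions such as $n\ge 1/(\varepsilon I(\theta))$ from posterior and Edgeworth expansions, leaving a remainder from atypical samples unevaluated. They regarded general functionals as a hard problem, and hoped for one treatment of credibility, decision theoretic and evidentiary criteria.

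With an infinite-dimensional nuisance parameter, there is reason to doubt that such formulas survive. For densities on $[0,1]$ of smoothness $s<1/4$, no estimator of $\int p^2$ is uniformly $\sqrt n$-consistent [3]. Semiparametric Bernstein–von Mises theorems [2, 9, 20] require control of a bias term, and the results in [9, 20] for nonlinear integral functionals of a density ask for $s>1/2$. Normal approximation of the whole posterior is guaranteed when the squared effective dimension is small compared with $n$; see [15].

We show that these obstacles disappear in the pre-posterior setting of experimental design. For the priors listed in Theorem 3.3, we obtain three results.

First, for every $f\in L^2(\Pi)$ and every $n$,
$$K_n(f)\le R_n(f)\le(1+C)K_n(f),\qquad K_n(f)=\int\frac{\lambda}{n+\lambda}\,\nu_f(d\lambda),\tag{1.1}$$
with $C=1$ except in regression. For the mean in a conjugate family with prior sample size $\lambda$, one has $R_n(f)=\operatorname{Var}(f)\lambda/(n+\lambda)$. So (1.1) says that every problem behaves like a mixture of conjugate problems. Here $f$ may be a smooth functional, the value of a density at a point or the indicator of a hypothesis.

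Second, there is a dichotomy. Either $nR_n(f)\to\infty$, or else $nR_n(f)$ converges, the posterior of $f$ is asymptotically normal and the posterior mean is asymptotically linear. For log-concave priors and Dirichlet processes, the normality holds almost surely at $\Pi$-almost every $P$, as consistency does in Doob's theorem [13].

Third, for series priors the limit of $nR_n(f)$ is the prior mean of the efficient variance, however rough the draws from the prior may be.

1.1. *An illustration of the method.* Let $p=e^\theta/\int e^\theta$ on $[0,1]$, where $\theta$ is a Gaussian process with full support in $C[0,1]$. The efficient variance of $f=\int p^2$ is $V=4(\int p^3-f^2)$. Whatever the data, the Hessian in $\theta$ of the negative log likelihood is $n$ times the Fisher information, and the prior only adds convexity. The Brascamp–Lieb inequality therefore gives $nR_n(f)\le EV$.

Now fix $P$ and split the error of the posterior mean into a bias, an average of IID terms and an orthogonal remainder. The IID terms are the gradient of a functional that converges to $f$. In the limit, they alone must account for all of $EV$, which leaves nothing for the bias or the remainder. A martingale argument then turns this asymptotic linearity into posterior normality. We never need to know how fast the posterior for $\theta$ contracts.

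1.2. *Earlier work.* The lower bound in (1.1) is a nonparametric form of the Cramér–Rao bound, integrated over the prior and optimized over the bias [8, 24]. What is new is that it is tight for all $f$ and $n$, and that it is asymptotically exact whenever the risk has order $1/n$.

For a log-concave vector observed in Gaussian noise, Bayes risks have been related to Poincaré inequalities in [16, 17]; see also [18]. Poincaré constants of posteriors are used for contraction rates in [12], and the inequality for the Dirichlet process is due to Stannat [21]. Our definition of the gradient follows [5], and the passage to the limit in Theorem 3.1 is patterned on [6].

Martingale central limit theorems were applied to predictive and posterior distributions in [1, 14], under hypotheses on the predictive distributions. Ritov, Bickel, Gamst and Kleijn [19] showed that Bayes estimators are $\sqrt n$-consistent at almost every parameter if a uniformly $\sqrt n$-consistent estimator exists. We assume no such estimator.

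Section 2 defines $K_n$. Section 3 states and proves the theorems, with the regression case deferred to the Appendix. Section 4 derives sample sizes for the four criteria in [10]. Section 5 compares our expressions with exact results and minimax rates.

**2. Theoretical setting.** The observations take values in a standard Borel space, and $\Pi$ is any prior on its probability measures. The model is simply whatever set carries $\Pi$. Write $Pa=\int a\,dP$ and, for $f\in L^2(\Pi)$, let $M_n=E(f|X^n)$. Then $R_n^{1/2}$ is a seminorm with $R_n(f)\le\|f\|^2$. Since $P$ is almost surely a function of $X_1,X_2,\dots$, martingale convergence gives $R_n(f)\to0$.

A *polynomial* is a functional $g(P)=\int k\,dP^m$ with a bounded symmetric kernel $k$. Its gradient is its influence function,
$$\nabla g(P,x)=m\Big\{\int k(x,x_2,\dots,x_m)\,dP^{m-1}-g(P)\Big\}.$$
Let $\mathcal H$ be the Hilbert space of functions $\psi(P,x)$ with $P\psi=0$ and $\|\psi\|^2=\int P\psi^2\,d\Pi<\infty$. Put $\bar\psi_n=n^{-1}\sum_{i\le n}\psi(P,X_i)$. Our basic expression is
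$$K_n(f)=\inf_g\big\{\|f-g\|^2+n^{-1}\|\nabla g\|^2\big\},\tag{2.1}$$
the infimum being over polynomials. It involves neither data nor posteriors. On the span of finitely many polynomials, (2.1) is a ridge regression whose matrices are prior moments, and its value is an upper bound for $K_n(f)$.

Let $\mathcal G$ be the closure in $L^2(\Pi)\times\mathcal H$ of the pairs $(g,\nabla g)$, and define
$$\mathcal E(f)=\min\{\|\psi\|^2:(f,\psi)\in\mathcal G\},$$
with $\mathcal E(f)=\infty$ if there is no such $\psi$. When $\mathcal E(f)<\infty$, let $\psi_f$ be the unique minimizer and put $V_f(P)=P\psi_f^2$. The minimizer is characterized by orthogonality to $\mathcal N=\{\zeta:(0,\zeta)\in\mathcal G\}$, so it is linear in $f$.

LEMMA 2.1. *Let $T=T(X^n)$ be symmetric with $ET^2<\infty$. Put $u(P)=E(T|P)$ and $\chi(P,x)=n\{E(T|P,X_1=x)-u(P)\}$. Then $(u,\chi)\in\mathcal G$, the map $T\mapsto(u,\chi)$ is continuous on $L^2$, and for $f\in L^2(\Pi)$,*
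$$E(T-f)^2=\|u-f\|^2+n^{-1}\|\chi\|^2+E(T-u-\bar\chi_n)^2.\tag{2.2}$$

PROOF. Given $P$, $\bar\chi_n$ is the Hájek projection of $T-u$ ([22], Chapter 11). So $u-f$, $\bar\chi_n$ and $T-u-\bar\chi_n$ are orthogonal, which is (2.2). Taking $f=0$ gives the continuity. If $T$ is bounded, $u$ is a polynomial with gradient $\chi$. Truncating $T$ gives $(u,\chi)\in\mathcal G$ in general. □

PROPOSITION 2.1. *For each $f\in L^2(\Pi)$ there is a finite measure $\nu_f$ on $[0,\infty)$ such that*
$$K_n(f)=\int\frac\lambda{n+\lambda}\,\nu_f(d\lambda),\qquad nK_n(f)\uparrow\int\lambda\,\nu_f(d\lambda)=\mathcal E(f).$$

PROOF. The pairs $(f,\psi_f)$ form the closed subspace $\mathcal G\ominus(\{0\}\times\mathcal N)$, so $\mathcal E$ is a closed quadratic form. Its domain is dense, because (2.2) with $T=M_n$ gives $\|u-f\|^2\le R_n(f)\to0$. Let $\nu_f$ be the spectral measure of $f$ for the nonnegative self-adjoint operator associated with $\mathcal E$. By the definition of $\mathcal G$, $K_n(f)=\inf_u\{\|f-u\|^2+\mathcal E(u)/n\}$. Now apply the spectral theorem and $\min_t\{(1-t)^2+\lambda t^2/n\}=\lambda/(n+\lambda)$. □

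Our one condition on the prior is an averaged Poincaré inequality for its posteriors.

ASSUMPTION PI. There is a $C<\infty$ such that $nR_n(g)\le C\|\nabla g\|^2$ for every polynomial $g$ and every $n\ge1$.

We will verify it with the inequality of Brascamp and Lieb [7]. Let $\rho\propto e^{-U-W}$ be a probability density on an open convex subset of $\mathbb R^k$, where $U$ is convex and $W$ is $C^2$ with positive definite Hessian. Then every $C^1$ function $g\in L^2(\rho)$ satisfies
$$\operatorname{Var}_\rho(g)\le E_\rho\sup_h\{2\partial_hg-\nabla^2W[h,h]\}.\tag{2.3}$$
(Nonsmooth $U$ and general convex domains follow from the smooth case by approximation.) We also use Borell's theorem [4] that a log-concave law on $\mathbb R^k$ has a log-concave density on the affine hull of its support.

**3. Bounds and asymptotics for the posterior.** The first two theorems concern general priors.

THEOREM 3.1. *Let $f\in L^2(\Pi)$.*

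(i) *For every prior and every $n$, $R_n(f)\ge K_n(f)$.*

(ii) *Under Assumption PI, $R_n(f)\le(1+C)K_n(f)$ and $nR_n(f)\le C\mathcal E(f)$ for every $n$, and*
$$nR_n(f)\to\mathcal E(f)\in[0,\infty].\tag{3.1}$$

PROOF. Part (i) is Lemma 2.1 with $T=M_n$. Under Assumption PI, every polynomial $g$ satisfies
$$R_n(f)^{1/2}\le\|f-g\|+(C/n)^{1/2}\|\nabla g\|,$$
and the Cauchy–Schwarz inequality gives the first bound in (ii). By continuity, Assumption PI extends to $nR_n(u)\le C\|\psi\|^2$ for all $(u,\psi)\in\mathcal G$. This gives the second bound.

By (i) and Proposition 2.1, $\liminf nR_n(f)\ge\mathcal E(f)$. For the reverse inequality, suppose $\mathcal E(f)<\infty$. The $U$-statistic for a polynomial $g$ has variance $n^{-1}P(\nabla g)^2+O(n^{-2})$, uniformly in $P$ ([22], Chapter 12). The posterior mean has no larger Bayes risk, so $\limsup nR_n(g)\le\|\nabla g\|^2$. Since $(f-g,\psi_f-\nabla g)\in\mathcal G$,
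$$\limsup\{nR_n(f)\}^{1/2}\le\|\nabla g\|+C^{1/2}\|\psi_f-\nabla g\|.$$
Let $(g,\nabla g)\to(f,\psi_f)$. □

REMARK. Assumption PI is necessary for a bound $R_n\le C'K_n$, since $nK_n(g)\le\|\nabla g\|^2$. Also, (3.1) holds for all $f$ if and only if, for some $C$, the weaker inequality $nR_n(g)\le C(\|\nabla g\|^2+\|g\|^2)$ holds for all $g$ and $n$. Sufficiency has the same proof. Necessity follows from the uniform boundedness principle on the domain of $\mathcal E$.

The constant $C$ does not appear in (3.1), and this exactness determines the shape of the posterior. Let $Q_n$ be the posterior law of $\sqrt n(f-M_n)$, and let $d_2$ be the quadratic Wasserstein distance.

THEOREM 3.2. *For any prior, if $nR_n(f)\to\mathcal E(f)<\infty$, then*
$$nE\Big(M_n-f-\frac1n\sum_{i=1}^n\psi_f(P,X_i)\Big)^2\to0\tag{3.2}$$
*and*
$$E\,d_2^2\big(Q_n,N(0,V_f(P))\big)\to0.\tag{3.3}$$
*In particular, under Assumption PI, either $nR_n(f)\to\infty$ or both (3.2) and (3.3) hold.*

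PROOF. Write $\psi=\psi_f$, and let $(u_n,\chi_n)$ be the pair in Lemma 2.1 for $T=M_n$. By (2.2), $u_n\to f$ and $\limsup\|\chi_n\|\le\|\psi\|$. Since $\mathcal G$ is weakly closed, any weak limit point $\chi$ of $\chi_n$ has $(f,\chi)\in\mathcal G$ and $\|\chi\|\le\|\psi\|$. Hence $\chi=\psi$. It follows that $\chi_n\to\psi$ weakly, and then in norm. So the first and third terms on the right of (2.2) are $o(1/n)$, which proves (3.2).

To prove (3.3), we approximate $Y_n=\sqrt n(f-M_n)$ by a sum over *future* observations. Fix $m$ and a bounded measurable function $\varphi(x)=\varphi(X^m;x)$. For $k,n>m$ put
$$\eta_k=\varphi(X_k)-E\{\varphi(X_k)|X^{k-1}\},\qquad Z_n=\sqrt n\sum_{k>n}\eta_k/k.$$
The $\eta_k$ are bounded martingale differences. By martingale convergence, their conditional variances $\sigma_k^2$ tend almost surely to $\sigma^2=\operatorname{Var}_P\varphi$. We claim that
$$d_2\big(\mathcal L(Z_n|X^n),N(0,\sigma^2)\big)\to0\quad\text{almost surely and boundedly.}\tag{3.4}$$
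Indeed, $\delta_n=E(\sup_{k>n}|\sigma_k^2-\sigma_{n+1}^2|\mid X^n)\to0$ almost surely, by dominated convergence for conditional expectations along a filtration. Replace the $\eta_k$ one at a time by $\sigma_{n+1}G_k$, where the $G_k$ are standard normals independent of everything else, keeping the earlier $\eta$'s in each hybrid sum. For a test function with three bounded derivatives, Taylor's formula bounds the total change in conditional expectation by a constant times
$$\delta_n\sum_{k>n}nk^{-2}+\sum_{k>n}n^{3/2}k^{-3}\le\delta_n+n^{-1/2}.$$
Since also $n\sum_{k>n}k^{-2}\to1$ and $E(Z_n^2|X^n)\to\sigma^2$, (3.4) follows.

Next, $f-M_j$ is orthogonal to functions of $X^j$, so
$$E(Y_nZ_n)=n\sum_{k>n}k^{-1}E\{(f-M_{k-1})P\varphi\}.\tag{3.5}$$
Let $\hat\varphi_j$ be the average of $\varphi(X_i)$ over $m<i\le j$. The same orthogonality and (3.2) give
$$E\{(f-M_j)P\varphi\}=E\{(M_j-f)(\hat\varphi_j-P\varphi)\}=j^{-1}E\operatorname{Cov}_P(\psi,\varphi)+o(j^{-1}).$$
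Thus $E(Y_nZ_n)\to E\operatorname{Cov}_P(\psi,\varphi)$. Also $EY_n^2\to E\operatorname{Var}_P\psi$ and $EZ_n^2\to E\sigma^2$. Therefore
$$E(Y_n-Z_n)^2\to E\operatorname{Var}_P(\psi-\varphi).$$
By the triangle inequality,
$$
\begin{aligned}
d_2\big(Q_n,N(0,V_f)\big)\le{}&E\{(Y_n-Z_n)^2|X^n\}^{1/2}+d_2\big(\mathcal L(Z_n|X^n),N(0,\sigma^2)\big)\\
&+\{\operatorname{Var}_P(\psi-\varphi)\}^{1/2}.
\end{aligned}\tag{3.6}
$$
So the limit superior in (3.3) is at most $4E\,P(\psi-\varphi)^2$. Because $P$ is a function of $X_1,X_2,\dots$, this can be made arbitrarily small by the choice of $m$ and $\varphi$. □

We turn to the priors that satisfy Assumption PI.

(A) *Log-concave priors.* Here $dP=e^\theta d\mu/\int e^\theta d\mu$, where $\mu$ is a probability measure and $\theta$ is a random element of $L^1(\mu)$ with $\int e^\theta d\mu<\infty$. For all measurable $A_1,\dots,A_r$, the vector $(\int_{A_j}\theta\,d\mu)_{j\le r}$ has a log-concave law. This includes Gaussian processes, series with independent Laplace or uniform coefficients, and their restrictions to closed convex sets of positive probability. It also includes exponential families with a log-concave prior on the natural parameter, and hence all the examples in Section 5 of [10].

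(B) *Dirichlet processes*, with any finite base measure $\alpha$.

(C) *Pólya trees* on binary partitions generating the $\sigma$-field, in which the two beta parameters at each split sum to at least 1.

(D) *Gaussian process regression.* Here $X=(Z,Y)$, where $Z$ has a fixed law $G$ and, given $Z=z$, $Y$ has density $\exp\{y\theta(z)-\Lambda(\theta(z))\}$ with $0<\Lambda''\le b$ on $\mathbb R$. This includes normal and logistic regression. The prior is $\theta=\sum_j\xi_je_j$, with $\xi_j$ IID $N(0,1)$ and $\sum_je_j(z)^2\le\tau^2$ for all $z$.

THEOREM 3.3. *Assumption PI holds with $C=1$ in cases* (A), (B) *and* (C), *and with $C=1+b\tau^2$ in case* (D). *In cases* (A) *and* (B), *moreover,*
$$n\operatorname{Var}(f|X^n)\le E(P\psi^2|X^n)\quad\text{a.s., for all }(f,\psi)\in\mathcal G.\tag{3.7}$$

PROOF. Both sides of (3.7) are continuous from $\mathcal G$ into $L^1$, so it is enough to treat pairs $(g,\nabla g)$. Fix increasing finite partitions that generate the $\sigma$-field.

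(A) Suppose first that $\theta$ is constant on the cells of one partition. Modulo constants, it is then a log-concave vector. The posterior has the form required in (2.3), with $W=n\log\int e^\theta d\mu$ and $\nabla^2W[h,h]=n\operatorname{Var}_Ph$. Since $\partial_hg=\operatorname{Cov}_P(\nabla g,h)$, the supremum in (2.3) is at most $P(\nabla g)^2/n$. This gives (3.7).

In general, let $\theta_k$ be the conditional expectation of $\theta$ under $\mu$, given the $k$th partition. It is log-concave. For fixed $\theta$, $e^{\theta_k}\to e^\theta$ almost everywhere, and the sequence is uniformly integrable by Jensen's inequality. So the corresponding distributions $P_k$ converge to $P$ in total variation. Hence the values of $g$ and $P(\nabla g)^2$ at $P_k$ converge boundedly to their values at $P$, and the joint laws of $(\theta,X^n)$ converge in total variation. Now (3.7) for $g$ is equivalent to
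$$n\inf_TE\{1_B(X^n)(g-T(X^n))^2\}\le E\{1_B(X^n)P(\nabla g)^2\}\quad\text{for all }B,$$
where we may take $|T|\le\sup|g|$. This inequality passes to the limit.

In (B) and (C), the continuity in Lemma 2.1 lets us assume that the kernel of $g$ is constant on products of cells of one partition.

(B) Discard cells of $\alpha$-measure zero, and let $N_j$ be the cell counts. In the coordinates $t_j=\log\{P(A_j)/P(A_r)\}$, the posterior density is proportional to
$$\exp\Big\{\sum_j(\alpha(A_j)+N_j)t_j-(|\alpha|+n)\log\sum_je^{t_j}\Big\}.$$
Apply (2.3) as in (A).

(C) Let $S_v$ be the splitting proportion at the cell $B_v$, and $N_v$ the number of observations in $B_v$. Under the posterior the $S_v$ are independent beta variables whose parameters sum to at least $1+N_v$. The two-cell case of the calculation in (B) and the Efron–Stein inequality give
$$R_n(g)\le\sum_vE\,\frac{S_v(1-S_v)(\partial g/\partial S_v)^2}{1+N_v}.$$
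Given $P$, $N_v$ is binomial, so $E\{(1+N_v)^{-1}|P\}\le1/\{nP(B_v)\}$. The scores for the $S_v$ are orthogonal in $L^2(P)$, with squared norms $P(B_v)/\{S_v(1-S_v)\}$. Bessel's inequality therefore gives
$$\sum_v\frac{S_v(1-S_v)}{P(B_v)}\Big(\frac{\partial g}{\partial S_v}\Big)^2\le P(\nabla g)^2,$$
and Assumption PI follows.

(D) See the Appendix. □

Inequality (3.7) yields statements under a fixed true distribution, which is the setting of [10].

THEOREM 3.4. *In cases* (A) *and* (B), *$n\operatorname{Var}(f|X^n)$ is a submartingale for every $f\in L^2(\Pi)$, so $nR_n(f)$ increases to $\mathcal E(f)$. If $\mathcal E(f)<\infty$, then for $\Pi$-almost every $P_0$,*
$$d_2\big(Q_n,N(0,V_f(P_0))\big)\to0\qquad P_0^\infty\text{-almost surely.}$$

PROOF. For bounded $a$, apply (3.7) to the polynomial $Pa$ and add $\operatorname{Var}(Pa|X^n)$ to both sides. This gives
$$(n+1)\operatorname{Var}(Pa|X^n)\le\operatorname{Var}\{a(X_{n+1})|X^n\}.$$
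The inequality persists when $a$ depends on $X^n$: first when $a$ is selected from a finite list, and then by $L^2$ approximation. Choose $a(X_{n+1})=M_{n+1}-M_n$, and let $q$ be its conditional variance. Then $q=\operatorname{Cov}(f,Pa|X^n)$, so $q^2\le\operatorname{Var}(f|X^n)\,q/(n+1)$. Consequently,
$$E\{\operatorname{Var}(f|X^{n+1})|X^n\}=\operatorname{Var}(f|X^n)-q\ge\frac n{n+1}\operatorname{Var}(f|X^n),$$
and $D_n=n\operatorname{Var}(f|X^n)$ is a submartingale.

Let $\mathcal E(f)<\infty$. By (3.7) and (3.1), $E(V_f|X^n)-D_n$ is a nonnegative supermartingale whose mean tends to zero. Hence $D_n\to V_f$ almost surely. Since $D_n\le E(D_j|X^n)\le E(V_f|X^n)$ for $j\ge n$,
$$\sup_{j\ge n}|E(D_j|X^n)-V_f|\to0\quad\text{a.s.}\tag{3.8}$$
For $\zeta\in\mathcal N$ and rational $t$, letting $n\to\infty$ in (3.7) gives $V_f\le P(\psi_f+t\zeta)^2$. So $P(\psi_f\zeta)=0$ almost surely.

Now take a bounded nonrandom $\varphi$ and put $g=P\varphi$. As $\nabla g-\psi_g\in\mathcal N$, we have $P(\psi_f\psi_g)=\operatorname{Cov}_P(\psi_f,\varphi)$. Applying (3.8) to $f+g$ and $f-g$ shows that, almost surely and uniformly in $j\ge n$,
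$$E\{j\operatorname{Cov}(f,P\varphi|X^j)\mid X^n\}\to\operatorname{Cov}_P(\psi_f,\varphi).$$
The version of (3.5) conditional on $X^n$ then gives $E\{(Y_n-Z_n)^2|X^n\}\to\operatorname{Var}_P(\psi_f-\varphi)$ almost surely. By (3.4) and (3.6),
$$\limsup d_2\big(Q_n,N(0,V_f)\big)\le2\{\operatorname{Var}_P(\psi_f-\varphi)\}^{1/2}\quad\text{a.s.}$$
Let $\varphi$ range over the rational step functions on the partitions. This class is countable and dense in every $L^2(P)$, so the limit superior is zero. Condition on $P$ to finish. □

It remains to evaluate $V_f$. By a *series prior* we mean either (D), or (A) with $\theta=\sum_j\xi_je_j$ converging in $L^1(\mu)$. In the latter case the $\xi_j$ are independent with log-concave densities, and $1,e_1,e_2,\dots$ are bounded and linearly independent.

Identify a finitely supported sequence $h$ with the function $\sum_jh_je_j$. The score in direction $h$ is $\ell_h=h-Ph$ in (A) and $\ell_h=\{y-\Lambda'(\theta(z))\}h(z)$ in (D). The semiparametric information bound for $f$ is
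$$V=\sup_h\frac{(\partial_hf)^2}{P\ell_h^2}=\sup_h\{2\partial_hf-P\ell_h^2\},$$
with $0/0=0$.

THEOREM 3.5. *Let $\Pi$ be a series prior. Suppose that $f\in L^2(\Pi)$ is, for every $k$, a $C^1$ function of $(\xi_1,\dots,\xi_k)$ for almost all values of the other coefficients. Then*
$$\lim_nnR_n(f)=\mathcal E(f)=EV.$$
*If $EV<\infty$, then $V_f=V$ almost surely and $\psi_f$ is the efficient influence function.*

PROOF. Suppose $\mathcal E(f)<\infty$, and take polynomials with $(g_i,\nabla g_i)\to(f,\psi_f)$. Fix $j$, and let $\ell_j$ be the score for $\xi_j$. As $P\ell_j^2$ is bounded, $\partial g_i/\partial\xi_j=P(\ell_j\nabla g_i)$ converges in $L^2$ to $P(\ell_j\psi_f)$. Pass to a subsequence and fix almost any value of the other coefficients. Then $g_i$ and its derivative converge locally in $L^2$ on the interior of the support of $\xi_j$, where the density of $\xi_j$ is positive and continuous. Weak differentiation is a closed operation, so $\partial f/\partial\xi_j=P(\ell_j\psi_f)$. By linearity and the Cauchy–Schwarz inequality, almost surely,
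$$\partial_hf=P(\ell_h\psi_f)\ \text{ for all }h,\qquad V\le V_f.\tag{3.9}$$
Thus $EV\le\mathcal E(f)$ in all cases.

For the reverse inequality, let $\mathcal T_k=\sigma(\xi_j:j>k)$. The posterior of the coefficients is absolutely continuous with respect to their prior, so $\bigcap_k\mathcal T_k$ is trivial under it. Reverse martingale convergence gives
$$R_n(f)=\lim_kE\operatorname{Var}(f|X^n,\mathcal T_k).\tag{3.10}$$
In case (A), apply (2.3) to the conditional law of $(\xi_1,\dots,\xi_k)$, with $\nabla^2W[h,h]=nP\ell_h^2$. This yields $nR_n(f)\le EV$. In case (D), the Appendix shows that $\limsup nR_n(f)\le EV$. Hence $\mathcal E(f)\le EV$.

If $EV<\infty$, it follows that $V_f=V$. By (3.9), $\psi_f$ represents the derivative of $f$ and has the least possible norm. So it is the efficient influence function. □

**4. Sample size criteria.** Throughout this section, Assumption PI holds. Our first statement justifies replacing the posterior by a normal law inside a general functional, with no remainder left over from atypical samples.

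PROPOSITION 4.1. *Let $\mathcal E(f)<\infty$. Let $F$ be a measurable functional of distributions on $\mathbb R$ with $|F(Q)|\le c\{1+\operatorname{Var}(Q)\}$, and suppose $F$ is $d_2$-continuous at $N(0,V_f(P))$ for almost every $P$. Then*
$$EF(Q_n)\to\int F\big(N(0,V_f(P))\big)\,\Pi(dP).$$
*In cases* (A) *and* (B), *if $EV_f\log^+V_f<\infty$, then also $E_{P_0}F(Q_n)\to F(N(0,V_f(P_0)))$ for almost every $P_0$.*

PROOF. By (3.3), $F(Q_n)$ converges in probability, and $\operatorname{Var}(Q_n)\to V_f$ in $L^1$. The latter gives uniform integrability. For the second statement, $\operatorname{Var}(Q_n)\le\sup_jE(V_f|X^j)$ by (3.7). This supremum is integrable by Doob's maximal inequality, hence integrable under almost every $P_0$. Use Theorem 3.4 and dominated convergence. □

The sample size for a criterion is the least $n$ from which the criterion holds onward. In Examples 2 and 3 we assume $\mathcal E(f)<\infty$ and $V_f>0$ almost surely.

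EXAMPLE 1. The average posterior variance criterion is $R_n(f)\le\varepsilon$. For any $f$ and $\varepsilon$, it is necessary that $K_n(f)\le\varepsilon$ and sufficient that $K_n(f)\le\varepsilon/(1+C)$. If $0<\mathcal E(f)<\infty$, then as $\varepsilon\to0$,
$$n\sim EV_f/\varepsilon.\tag{APVC}$$
When $C=1$, every $n\ge EV_f/\varepsilon$ meets the criterion, so the asymptotic formula is always safe. If $\mathcal E(f)=\infty$, no sample size of order $1/\varepsilon$ suffices.

In the decision theoretic version, with squared error loss and cost $c$ per observation, (3.1) shows that the optimal $n$ is asymptotic to $(EV_f/c)^{1/2}$ as $c\to0$.

EXAMPLE 2. The average coverage criterion requires the best interval of length $l$ to have expected posterior probability at least $1-\alpha$. This probability is $EF_t(Q_n)$, where $t=l\sqrt n$ and $F_t(Q)=\sup_cQ[c,c+t]$. By Proposition 4.1 and monotonicity in $t$, as $l\to0$,
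$$n\sim\frac{t_\alpha^2}{l^2},\qquad\text{where }\ E\,\Phi\Big(\frac{t_\alpha}{2\sqrt{V_f}}\Big)=1-\frac\alpha2.\tag{ACC}$$

EXAMPLE 3. The average length criterion requires the equal-tailed $1-\alpha$ interval to have expected length at most $l$. Take $F(Q)=Q^{-1}(1-\alpha/2)-Q^{-1}(\alpha/2)$, which satisfies the growth condition by Chebyshev's inequality. Then
$$n\sim\frac{4\{\Phi^{-1}(1-\alpha/2)\}^2\big(E\sqrt{V_f}\big)^2}{l^2}.\tag{ALC}$$
Under the conditions of the second part of Proposition 4.1, the three formulas above also hold at almost every fixed $P_0$ with $V_f(P_0)>0$, after replacing $V_f$ by $V_f(P_0)$.

EXAMPLE 4. Let $H$ be any hypothesis about $P$ with $\Pi(H)>0$. The pre-posterior effect size criterion is $E\{\Pi(H|X^n)\mid P\in H\}\ge1-\alpha$. Its left side equals $1-R_n(1_H)/\Pi(H)$. So the criterion holds if
$$(1+C)K_n(1_H)\le\alpha\Pi(H),\tag{ES}$$
and fails if $K_n(1_H)>\alpha\Pi(H)$. Similarly, $p(1-p)\le\min(p,1-p)\le2p(1-p)$ shows that the error probability of the Bayes test of $H$ lies between $K_n(1_H)$ and $2(1+C)K_n(1_H)$.

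**5. Comparisons with exact results and minimax rates.**

5.1. *Exact results.* Take Bernoulli$(p)$ data with a uniform prior. Then $\|\nabla g\|^2=\int_0^1p(1-p)g'(p)^2dp$. This form is diagonal in the orthonormal Legendre polynomials $f_k$, with eigenvalues $k(k+1)$. The same polynomials diagonalize $R_n$; see [11]. Thus
$$K_n(f_k)=\frac{k(k+1)}{n+k(k+1)},\qquad R_n(f_k)=1-\prod_{j=0}^{k-1}\frac{n-j}{n+2+j}.$$

TABLE 1. *Exact $R_n(f_k)$, with $K_n(f_k)$ in parentheses*

| $n$ | $k=1$ | $k=2$ | $k=5$ |
|---|---|---|---|
| 10 | 0.1667 (0.1667) | 0.4231 (0.3750) | 0.9423 (0.7500) |
| 100 | 0.0196 (0.0196) | 0.0577 (0.0566) | 0.2571 (0.2308) |

The lower bound in (1.1) is attained at $k=1$. If $k^2/n\to2$, the ratio $R_n/K_n$ tends to $\frac32(1-e^{-2})>1.29$. So the factor 2 in (1.1) cannot be lowered to 1.29.

5.2. *Rough densities.* On $[0,1]$, let $\theta=\sum_j\xi_je_j$ in a smooth periodic wavelet basis. Take the coefficients at level $r$ to be independent and uniform on $[-2^{-r(s+1/2)},2^{-r(s+1/2)}]$, where $0<s<1$. This is the product uniform prior on a ball of log densities of Hölder smoothness $s$. The densities are uniformly bounded above and below, and the scores are dense among the mean zero functions in $L^2(P)$. Theorem 3.5 applies, with
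$$V=4\Big\{\int p^3-\Big(\int p^2\Big)^2\Big\}\ \text{ for }f=\int p^2,\qquad V=\operatorname{Var}_P(\log p)\ \text{ for }f=\int p\log p.$$
For every such $s$, therefore, $R_n(f)\le EV/n$ for all $n$. The posterior is asymptotically normal with the efficient variance at almost every $p$, and the posterior mean is efficient in the sense of (3.2).

By contrast, for $s<1/4$ the minimax root mean squared error for $\int p^2$ is at least of order $n^{-4s/(4s+1)}$, which is slower than $n^{-1/2}$; see [3]. A design based on the minimax rate would thus overstate the Bayesian sample size by a power of $1/\varepsilon$.

**6. Final remarks.** One quadratic form, $\mathcal E$, governs all the criteria in Section 4. Its spectral measure gives the expected posterior variance within a constant factor for every quantity of interest. When $\mathcal E(f)$ is finite, the variance $V_f$ gives the exact asymptotic sample sizes.

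The conclusions hold on average under the prior, or at almost every parameter. They make no claim about one prescribed $P_0$, where the bias conditions of [9, 20] remain relevant.

Some condition on the prior is unavoidable. For a prior on two mutually absolutely continuous distributions, $K_n$ vanishes identically while $R_n$ does not. Priors with an atom at a point null are not among those in Theorem 3.3. We do not know whether Assumption PI holds for Dirichlet process mixtures, or for Gaussian priors with continuous hyperparameters.

## APPENDIX

Here we prove Theorem 3.3 and the upper bound in Theorem 3.5 for case (D). We show that every $f$ as in Theorem 3.5 satisfies
$$nR_n(f)\le(1+b\tau^2)EV,\qquad\limsup nR_n(f)\le EV.\tag{A.1}$$
For a polynomial, $\partial_hg=P(\ell_h\nabla g)$, so $V\le P(\nabla g)^2$. Hence the first inequality gives Assumption PI. We may assume $EV<\infty$.

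Put $w(z)=\Lambda''(\theta(z))$ and $e(z)=(e_j(z))_j\in\ell^2$, and write $|\cdot|$ for the $\ell^2$ norm. For a linear functional $v$ on finitely supported sequences, let
$$B_n(v)=\sup_h\Big\{2v(h)-|h|^2-\sum_{i=1}^nw(Z_i)h(Z_i)^2\Big\}.$$
Then $B_n^{1/2}$ is a seminorm, and $B_n(v)\le|v|^2$ for $v\in\ell^2$. By (2.3) and (3.10), $R_n(f)\le EB_n(v)$ with $v(h)=\partial_hf$. In this expectation the $Z_i$ are independent of $\theta$. Fix $\theta$ with $V<\infty$, and let $E_Z$ average over the $Z_i$.

Since $P\ell_h^2=\int h^2w\,dG$, the Riesz theorem gives a function $a$ with $v(h)=\int ahw\,dG$ and $\int a^2w\,dG=V$. Write
$$v(h)=\frac1n\sum_{i=1}^n(awh)(Z_i)+\frac{\langle U_n,h\rangle}{\sqrt n},\qquad U_n=\frac1{\sqrt n}\sum_{i=1}^n\Big\{\int awe\,dG-(awe)(Z_i)\Big\},$$
and put $\hat V_n=n^{-1}\sum_i(a^2w)(Z_i)$. Completing squares gives the first inequality below, and the triangle inequality gives the second:
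$$nB_n(v)\le\hat V_n+|U_n|^2,\qquad\{nB_n(v)\}^{1/2}\le\hat V_n^{1/2}+B_n(U_n)^{1/2}.\tag{A.2}$$
Now $E_Z\hat V_n=V$ and $E_Z|U_n|^2\le\int a^2w^2|e|^2dG\le b\tau^2V$. Hence
$$nE_ZB_n(v)\le(1+b\tau^2)\int a^2w\,dG,\tag{A.3}$$
which proves the first part of (A.1).

For the second part, let $u_j$ be orthonormal eigenvectors of the trace class operator $\int(e\otimes e)w\,dG$ for its nonzero eigenvalues $\lambda_j$. Since $w>0$, $e(Z)$ and hence $U_n$ lie almost surely in the closed span of the $u_j$. For every $r$,
$$B_n(U_n)^{1/2}\le\sum_{j\le r}|\langle U_n,u_j\rangle|\,B_n(u_j)^{1/2}+\Big(\sum_{j>r}\langle U_n,u_j\rangle^2\Big)^{1/2}.$$
The functional $\langle u_j,\cdot\rangle$ is represented by $a=\langle u_j,e\rangle/\lambda_j$, so (A.3) gives $E_ZB_n(u_j)=O(1/n)$. Also $B_n(u_j)\le1$, and $\langle U_n,u_j\rangle^2$ is uniformly integrable, being the square of a normalized IID sum with finite variance. So the finite sum tends to zero in $L^2$. The mean square of the last term does not depend on $n$ and tends to zero as $r\to\infty$.

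Thus $E_ZB_n(U_n)\to0$, and (A.2) gives $\limsup nE_ZB_n(v)\le V$. By (A.3), we may integrate this over $\theta$ using the reverse Fatou lemma. □

## REFERENCES

[1] Berti, P., Crimaldi, I., Pratelli, L. and Rigo, P. (2009). Rate of convergence of predictive distributions for dependent data. *Bernoulli* **15** 1351–1367.

[2] Bickel, P. J. and Kleijn, B. J. K. (2012). The semiparametric Bernstein–von Mises theorem. *Ann. Statist.* **40** 206–237.

[3] Birgé, L. and Massart, P. (1995). Estimation of integral functionals of a density. *Ann. Statist.* **23** 11–29.

[4] Borell, C. (1975). Convex set functions in $d$-space. *Period. Math. Hungar.* **6** 111–136.

[5] Bouchitté, G., Buttazzo, G. and Seppecher, P. (1997). Energies with respect to a measure and applications to low dimensional structures. *Calc. Var. Partial Differential Equations* **5** 37–54.

[6] Bourgain, J., Brezis, H. and Mironescu, P. (2001). Another look at Sobolev spaces. In *Optimal Control and Partial Differential Equations* 439–455. IOS Press.

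[7] Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. *J. Funct. Anal.* **22** 366–389.

[8] Brown, L. D. and Gajek, L. (1990). Information inequalities for the Bayes risk. *Ann. Statist.* **18** 1578–1594.

[9] Castillo, I. and Rousseau, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* **43** 2353–2383.

[10] Clarke, B. and Yuan, A. (2006). Closed form expressions for Bayesian sample size. *Ann. Statist.* **34** 1293–1330.

[11] Diaconis, P., Khare, K. and Saloff-Coste, L. (2008). Gibbs sampling, exponential families and orthogonal polynomials. *Statist. Sci.* **23** 151–178.

[12] Dolera, E., Favaro, S. and Mainini, E. (2024). Strong posterior contraction rates via Wasserstein dynamics. *Probab. Theory Related Fields* **189**.

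[13] Doob, J. L. (1949). Application of the theory of martingales. In *Le Calcul des Probabilités et ses Applications* 23–27. CNRS, Paris.

[14] Fortini, S. and Petrone, S. (2023). Prediction-based uncertainty quantification for exchangeable sequences. *Philos. Trans. Roy. Soc. A* **381**.

[15] Katsevich, A. and Spokoiny, V. (2025). A unified theory of the high-dimensional Laplace approximation with application to Bayesian inverse problems. arXiv:2509.07952.

[16] Klartag, B. and Ordentlich, O. (2025). The strong data processing inequality under the heat flow. *IEEE Trans. Inform. Theory* **71**.

[17] Klartag, B. and Putterman, E. (2023). Spectral monotonicity under Gaussian convolution. *Ann. Fac. Sci. Toulouse Math.* **32**.

[18] Li, S. and Zadik, I. (2026). Functional inequalities from the fundamental limits of Bayesian estimation. arXiv:2611.05831.

[19] Ritov, Y., Bickel, P. J., Gamst, A. C. and Kleijn, B. J. K. (2014). The Bayesian analysis of complex, high-dimensional models: Can it be CODA? *Statist. Sci.* **29** 619–639.

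[20] Rosa, P. (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.

[21] Stannat, W. (2000). On the validity of the log-Sobolev inequality for symmetric Fleming–Viot operators. *Ann. Probab.* **28** 667–684.

[22] van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press.

[23] Wang, F. and Gelfand, A. E. (2002). A simulation-based approach to Bayesian sample size determination for performance under a given model and for separating models. *Statist. Sci.* **17** 193–208.

[24] Young, T. Y. and Westerberg, R. A. (1971). Error bounds for stochastic estimation of signal parameters. *IEEE Trans. Inform. Theory* **17** 549–557.
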